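\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newsavebox{\algsave}
\newenvironment{algbox}
 {\begin{lrbox}{\algsave}\begin{minipage}{0.95\textwidth}}
 {\end{minipage}\end{lrbox}\noindent\fbox{\usebox{\algsave}}}

\newcommand{\out}{\operatorname{out}}
\newcommand{\Explore}{\textnormal{\textsc{Explore}}}
\newcommand{\ImportantEdges}{\textnormal{\textsc{ImportantEdges}}}

\title{Vertex Sparsifiers for $c$-Edge Connectivity,\\ One Terminal at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu, Peng, and Sellke
on vertex sparsifiers that preserve all minimum cut values up to $c$ among $k$
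terminals. On a graph with $m$ edges, one deterministic algorithm produces a
sparsifier with $O(16^c k)$ edges in $O(c\,16^c\, m\log k)$ time, which implies
both parts of their theorem. The algorithm adds terminals one at a time, and
keeps the important cuts of size at most $2c$ between each terminal and the
earlier ones. Adding evenly spaced points of an Euler tour first makes all
these computations local. No expander decomposition is needed.
\end{abstract}

\section{Introduction}

A vertex sparsifier replaces a large graph by a small one that behaves in the
same way on a given set of terminals. Preserving every minimum cut between
terminals leads to the mimicking networks of~\cite{HKNR98}. With dynamic
$c$-edge-connectivity in mind, Liu, Peng, and Sellke~\cite{LPS19} studied the
version in which cut values matter only up to a threshold.

\begin{definition}
\label{def:Equivalent}
Let $S$ be a set of vertices of $G$. For $A\subseteq S$, let $\lambda_G(A)$ be
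the least number of edges leaving a vertex set $X$ with $X\cap S=A$. A graph
$H$ with $S\subseteq V(H)$ is \emph{$(S,c)$-cut-equivalent} to $G$ if
\[
\min\{c,\lambda_G(A)\}=\min\{c,\lambda_H(A)\}
\qquad\text{for all }A\subseteq S.
\]
\end{definition}

For a graph with $n$ vertices, $m$ edges, and $k$ terminals, the main theorem
of~\cite{LPS19} constructs such an $H$
\begin{enumerate}
\item with $k\cdot O(c)^c$ edges in $O(m\, c^{O(c^2)}\log^{O(c)}n)$ time, and
\item with $k\cdot O(c)^{2c}$ edges in $O(m\, c^{O(c)}\log^{O(1)}n)$ time.
\end{enumerate}
We prove the following statement, which meets the smaller size bound and the
smaller time bound simultaneously.

\begin{theorem}
\label{thm:Main}
There is a deterministic algorithm that, given a graph $G$ with $m$ edges, a
set $S$ of $k\ge2$ terminals, and an integer $c\ge1$, constructs an
$(S,c)$-cut-equivalent graph $H$ with at most $4\cdot16^c k$ edges in
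$O(c\,16^c\, m\log k)$ time.
\end{theorem}

The proof in~\cite{LPS19} lowers the threshold one unit at a time, runs a
divide-and-conquer over terminal cuts at each threshold, and repeats the whole
process $O(\log n)$ times. Its running times rely on expander
decomposition~\cite{SW19}, Steiner minimum cuts~\cite{CH03}, randomized local
cut algorithms~\cite{FNS20}, and dynamic connectivity. Beyond graph search, the
proof here uses only the submodularity of cuts and the construction of Euler
tours.

Independently of~\cite{LPS19}, Chalermsook, Das, Laekhanukit, and
Vaz~\cite{CDLV19} obtained size $3^c ck$ in time $2^{O(c^2)}k^2m^2$. They
decompose the graph into well-linked sets, and use important cuts to test
well-linkedness. The two groups, with Kook~\cite{CDK21}, then reached $O(kc^4)$
edges in time $m(c\log n)^{O(c)}$ using the matroid methods of~\cite{KW20}.
Liu~\cite{Liu23} improved the size to $O(kc^3)$, and Jiang, Huang, Saranurak,
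and Zhang~\cite{JHSZ22} extended this to hypergraphs. We do not recover these
polynomial size bounds. All the nearly-linear time constructions in these works
go through expander decomposition.

Our proof has three steps, each with a debt to earlier work.
\begin{enumerate}
\item When a terminal is added, an old minimum cut can be repaired using a
single important cut of size at most $2c$ around the new terminal. Important
cuts, and the pushing argument in the second half of this step, are due to
Marx~\cite{Marx06}. Cutting each vertex from all earlier ones is familiar from
the minimum cut algorithm of Hao and Orlin~\cite{HO94}.
\item The edges of these important cuts are found by a binary branching of
depth $4c$. This is the branching of Chen, Liu, and Lu~\cite{CLL09} (see
also~\cite[Chapter~8]{CFK15}), which we phrase with the path reversals used in
local cut algorithms~\cite{CHI17,FNS20}.
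\item If the earlier terminals cut an Euler tour into short segments, then each
step of the branching needs to look at only one new segment. The closest result
is the randomized local enumeration of important separators by Anand, Lee,
Long, and Saranurak~\cite{ALLS26}, which assumes only a bound on the volume of
the cut. We are free to place extra terminals, and this lets a plain graph
search do the job.
\end{enumerate}
To our knowledge, the repair lemma in the first step and the use of the tour in
the third are new. All three steps are proved in full.

\subsection{Paper Organization}

Section~\ref{sec:Prelim} fixes notation. Section~\ref{sec:Outline} presents the
algorithm and derives Theorem~\ref{thm:Main} from two lemmas. The first is
proved in Section~\ref{sec:Existence}, and the second in
Sections~\ref{sec:Branching} and~\ref{sec:Local}.

\section{Preliminaries}
\label{sec:Prelim}

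\subsection{General Notation}

As in~\cite{LPS19}, graphs are undirected and unweighted, and parallel edges
are allowed. We discard loops, and omit from running times the $O(n)$ cost of
reading isolated vertices. For $X\subseteq V$, let $\partial X$ be the set of
edges with exactly one end in $X$, and let $d(X)=|\partial X|$. The function
$d$ is submodular:
\[
d(X\cup Y)+d(X\cap Y)\le d(X)+d(Y).
\]
Sets $X$ and $Y$ \emph{agree on} $R$ if $X\cap R=Y\cap R$.

We assume from now on that $G=(V,E)$ is connected. This loses nothing: minimum
cut values add over components, and $\min\{c,\sum_i x_i\}$ is determined by the
numbers $\min\{c,x_i\}$, so components can be treated separately. A component
with at most one terminal is replaced by its set of terminals.

Let $\vec G$ be the directed graph obtained by replacing each edge with two
opposite arcs. A \emph{trail} is a directed walk that repeats no arc. Since
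$\vec G$ is connected and in-degrees equal out-degrees, it has an Euler tour,
that is, a closed trail through all $2m$ arcs. One can be found in $O(m)$ time.

\subsection{Edge Containment and Contractions}

Following~\cite{LPS19}, we look for a small set of edges that supports a
minimum cut for every relevant split of the terminals, and contract the rest.

\begin{definition}
\label{def:Contain}
For $R\subseteq V$, a set $F\subseteq E$ \emph{contains all $(R,c)$-cuts} if
for every $X\subseteq V$ with $d(X)\le c$, some set $X'$ agrees with $X$ on $R$
and satisfies $d(X')\le d(X)$ and $\partial X'\subseteq F$.
\end{definition}

This property survives enlarging $F$ or shrinking $R$. If $|R|=1$, it holds
for $F=\emptyset$, with $X'=\emptyset$ or $X'=V$.

\begin{lemma}
\label{lem:Contract}
If $F$ contains all $(S,c)$-cuts, then an $(S,c)$-cut-equivalent graph $H$ with
at most $|F|+ck$ edges can be built in $O(m+ck)$ time.
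\end{lemma}

\begin{proof}
Contract each component of $(V,E\setminus F)$ to a vertex. If the component has
terminals, name this vertex after one of them, and attach each of the others to
it as a new vertex by a bundle of $c$ parallel edges. Call the result $H$.

A cut of $H$ that crosses a bundle has size at least $c$. The other cuts of $H$
correspond exactly to the sets $X\subseteq V$ with $\partial X\subseteq F$,
with the same size and the same terminals. Hence $\min\{c,\lambda_H(A)\}$ is
the minimum of $c$ and the values $d(X)$ with $X\cap S=A$ and
$\partial X\subseteq F$. By Definition~\ref{def:Contain}, this equals
$\min\{c,\lambda_G(A)\}$.
\end{proof}

\section{High Level Outline}
\label{sec:Outline}

We grow a set $R$ one vertex at a time, and maintain a set $F$ that contains
all $(R,c)$-cuts. Throughout, $R$ is nonempty and $s\notin R$ is the next
vertex to be added.

\begin{definition}
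\label{def:Important}
A set $Z$ with $s\in Z\subseteq V\setminus R$ is \emph{$(s,R)$-important} if
$G[Z]$ is connected and $d(Z')>d(Z)$ whenever
$Z\subsetneq Z'\subseteq V\setminus R$.
\end{definition}

The first lemma says which edges must be added along with $s$.

\begin{lemma}
\label{lem:AddTerminal}
Suppose that $F$ contains all $(R,c)$-cuts, and that $\partial Z\subseteq F$
for every $(s,R)$-important set $Z$ with $d(Z)\le2c$. Then $F$ contains all
$(R\cup\{s\},c)$-cuts.
\end{lemma}

The second says that these edges are few, and are cheap to find when $R$ is
well spread. An \emph{$(R,\ell)$-cover} is a partition of the arcs of $\vec G$
into trails, called \emph{segments}, each of which has at most $\ell$ arcs and
ends at a vertex of $R$. We store $\vec G$ by incidence lists, flag the
vertices of $R$, and label each arc with its segment and its position there.

\begin{lemma}
\label{lem:ImportantEdges}
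Given an $(R,\ell)$-cover $\mathcal P$ stored in this way, one can compute in
$O(c\,16^c\,\ell)$ time a set $\ImportantEdges(s,R,\mathcal P)$ of at most
$16^c$ edges that includes $\partial Z$ for every $(s,R)$-important set $Z$
with $d(Z)\le2c$.
\end{lemma}

The true terminals need not be well spread. So before adding them, we add
$O(k)$ extra terminals by repeatedly halving an Euler tour, as shown in
Figure~\ref{fig:Main}. From one round to the next, the bound on the number of
additions doubles and the cost of each one halves.

\begin{figure}[ht]
\begin{algbox}
$F=\textsc{GrowTerminals}(G,S,c)$

\underline{Input}: connected graph $G$, set $S$ of $k\ge2$ terminals,
threshold $c$.

\underline{Output}: a set $F$ that contains all $(S,c)$-cuts.
\begin{enumerate}
\item Find an Euler tour of $\vec G$. Let $\ell_0$ be the least power of two
that is at least $2m$, and let $h=\lceil\log_2k\rceil$.
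\item For $j=0,\dots,h$, let $\mathcal P_j$ be the partition of the tour, from
its start, into consecutive segments of $\ell_j=\ell_0/2^j$ arcs (the last may
be shorter). Let $R_j$ be the set of their final vertices.
\item Set $R_{h+1}=R_h\cup S$, and initialize $R\leftarrow R_0$ and
$F\leftarrow\emptyset$.
\item For $j=0,\dots,h$, and for each $s\in R_{j+1}\setminus R_j$ in turn:
\begin{enumerate}
\item $F\leftarrow F\cup\ImportantEdges(s,R,\mathcal P_j)$.
\item $R\leftarrow R\cup\{s\}$.
\end{enumerate}
\item Return $F$.
\end{enumerate}
\end{algbox}
\caption{The main algorithm.}
\label{fig:Main}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Since $k\le n\le2m$, we have $2^h\le\ell_0$, so every $\ell_j$ is an integer.
Each $\mathcal P_j$ has at most $2^j$ segments, and for $j<h$ each of them
splits into at most two segments of $\mathcal P_{j+1}$. Together with
$k\le2^h$, this gives
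\[
R_j\subseteq R_{j+1}\quad\text{and}\quad|R_{j+1}\setminus R_j|\le2^j
\qquad(0\le j\le h).
\]
In round $j$ we have $R\supseteq R_j$, so $\mathcal P_j$ is an
$(R,\ell_j)$-cover and Lemma~\ref{lem:ImportantEdges} applies.

Initially $F$ contains all $(R,c)$-cuts because $|R_0|=1$, and
Lemma~\ref{lem:AddTerminal} preserves this. At the end $R\supseteq S$, so $F$
contains all $(S,c)$-cuts. At most $2^h+k\le3k$ vertices are added, so
$|F|\le3\cdot16^ck$. Lemma~\ref{lem:Contract} now gives $H$ with at most
$3\cdot16^ck+ck\le4\cdot16^ck$ edges.

Setting up $\mathcal P_j$ takes $O(m)$ time. The additions in round $j$ take
$2^j\cdot O(c\,16^c\ell_j)=O(c\,16^c m)$ time, since $\ell_0<4m$. There are
$h+1=O(\log k)$ rounds.
\end{proof}

\section{Existence via Adding One Terminal}
\label{sec:Existence}

An old minimum cut may put $s$ on the wrong side. We correct this by moving a
connected set around $s$ across the cut, and then enlarge that set until it is
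important.

\begin{proof}[Proof of Lemma~\ref{lem:AddTerminal}]
Let $d(X)\le c$. We need a set $X'$ that agrees with $X$ on $R\cup\{s\}$ and
has $d(X')\le d(X)$ and $\partial X'\subseteq F$. By taking complements, we may
assume $s\in X$. Let $Y$ minimize $d$ among all sets that agree with $X$ on
$R$. Then $d(Y)\le d(X)\le c$, so we can choose $Y$ with
$\partial Y\subseteq F$. If $s\in Y$, take $X'=Y$.

Otherwise, let $W$ be the vertex set of the component of $G[X\setminus Y]$ that
contains $s$. It avoids $R$, because $X$ and $Y$ agree on $R$. An edge of
$\partial W$ has one end in $X\setminus Y$ and the other outside
$X\setminus Y$. Hence $\partial W\subseteq\partial X\cup\partial Y$, and
$d(W)\le2c$. Moreover,
\[
d(Y\cup W)+d(X\setminus W)\le d(Y)+d(X).
\]
Indeed, moving $W$ across a cut changes the status of exactly the edges of
$\partial W$. Each of these is counted at least once on the right, and so at
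most once on the left. Since $X\setminus W$ agrees with $X$ on $R$, we have
$d(X\setminus W)\ge d(Y)$. Therefore the set $U=Y\cup W$ satisfies
$d(U)\le d(X)$.

Among the sets $Z$ with $W\subseteq Z\subseteq V\setminus R$, choose one that
minimizes $d(Z)$ and, subject to that, is largest. Then $d(Z)\le d(W)\le2c$.
The connected set $W$ lies in one component of $G[Z]$. There is no other
component, since removing it would lower $d(Z)$, as $G$ is connected. So $Z$ is
$(s,R)$-important, and $\partial Z\subseteq F$.

Take $X'=U\cup Z=Y\cup Z$. It agrees with $X$ on $R\cup\{s\}$, and
$\partial X'\subseteq\partial Y\cup\partial Z\subseteq F$. Finally, $U\cap Z$
was a candidate in the choice of $Z$, so submodularity gives
\[
d(X')\le d(U)+d(Z)-d(U\cap Z)\le d(U)\le d(X).\qedhere
\]
\end{proof}

\section{Construction by Branching}
\label{sec:Branching}

We now prove Lemma~\ref{lem:ImportantEdges} apart from its running time. Fix
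$s$ and $R$. The procedure in Figure~\ref{fig:Explore} works with a directed
graph $D$ obtained from $\vec G$ by reversing some arcs. If $v$ can reach $R$
in $D$, we write $D^v$ for the result of reversing all arcs of some trail of
$D$ from $v$ to $R$; the trail may be empty if $v\in R$. The symbols $\partial$
and $d$ always refer to $G$.

\begin{figure}[ht]
\begin{algbox}
$\Explore(D,B,t)$

\underline{Input}: current directed graph $D$, set $B$ of edges guessed to be
in the cut, number $t$ of steps left.

\underline{Output}: a list of edges of $G$.
\begin{enumerate}
\item If $t=0$, return.
\item Let $C$ be the set of vertices that cannot reach $R$ in $D$.
\item If $s\notin C$, call $\Explore(D^s,B,t-1)$.
\item \label{ln:Branch} Otherwise, if there is an edge
$e=uv\in\partial C\setminus B$, with $u\in C$ and $v\notin C$, then output one
such $e$ and make both of the following calls:
\begin{enumerate}
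\item \label{ln:Cut} $\Explore(D,B\cup\{e\},t-1)$.
\item \label{ln:Reverse} $\Explore(D^v,B,t-1)$.
\end{enumerate}
\end{enumerate}
\end{algbox}
\caption{Finding the edges of all small important cuts.}
\label{fig:Explore}
\end{figure}

\begin{lemma}
\label{lem:Explore}
However the trails and edges are chosen, $\Explore(\vec G,\emptyset,4c)$ makes
$O(16^c)$ calls and outputs at most $16^c$ edges. These include $\partial Z$
for every $(s,R)$-important set $Z$ with $d(Z)\le2c$.
\end{lemma}

\begin{proof}
The recursion tree is binary and has depth at most $4c$. So fewer than $2^{4c}$
calls have $t>0$, and each of them outputs at most one edge.

Fix $Z$, and walk down the tree from its root. At Line~\ref{ln:Branch}, follow
call~\ref{ln:Cut} if $v\notin Z$ and call~\ref{ln:Reverse} if $v\in Z$. Every
trail reversed along this walk starts in $Z$ and ends in $R$. If
$Z\subseteq Z'\subseteq V\setminus R$, such a trail leaves $Z'$ once more than
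it enters $Z'$. So after $r$ reversals, the number of arcs of $D$ leaving $Z'$
is
\begin{equation}
\label{eq:Out}
\out_D(Z')=d(Z')-r.
\end{equation}
In particular $r\le d(Z)\le2c$.

We claim that $C\subseteq Z$ throughout the walk. The set $C$ avoids $R$ and no
arc of $D$ leaves it, so $\out_D(Z\cup C)\le\out_D(Z)$. By~\eqref{eq:Out} this
means $d(Z\cup C)\le d(Z)$, and the claim follows because $Z$ is important.
Consequently, every edge added to $B$ has $u\in Z$ and $v\notin Z$. Thus
$B\subseteq\partial Z$.

Every edge of $B$ has been output, so it suffices to show that $B=\partial Z$
when the walk ends. If it ends with $t=0$, then $r+|B|=4c$, so
$|B|\ge2c\ge d(Z)$ and we are done. Otherwise it ends with $s\in C$ and
$\partial C\subseteq B\subseteq\partial Z$. Then no edge joins $C$ to
$Z\setminus C$. As $G[Z]$ is connected, $C=Z$, and again $B=\partial Z$.
\end{proof}

\section{Nearly-Linear Time Construction Using Segments}
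\label{sec:Local}

It remains to carry out each call without reading the whole graph. A segment
that no reversal has touched is a ready-made route to $R$, so a search can stop
as soon as it meets one.

\begin{proof}[Proof of Lemma~\ref{lem:ImportantEdges}]
We return the edges output by $\Explore(\vec G,\emptyset,4c)$. By
Lemma~\ref{lem:Explore}, it suffices to implement each call, apart from its
recursive calls, in $O(c\ell)$ time.

Each segment is \emph{open} or \emph{closed}, and initially all are closed. We
maintain that the arcs of closed segments have their original directions, and
that each reversal opens at most one segment. A call undoes its changes before
it returns, so at most $4c$ segments are open at any time. Let $L$ be the
subgraph of $D$ formed by the arcs of the open segments. It has at most
$4c\ell$ arcs.

Call a vertex an \emph{exit} if it is in $R$ or lies on a closed segment. Any
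other vertex lies in $L$, together with all its incident arcs. We claim that
\begin{center}
$v$ can reach $R$ in $D$ if and only if $v$ is an exit or can reach an exit in
$L$.
\end{center}
For the forward direction, stop a path from $v$ to $R$ at its first exit; all
arcs up to that point are in $L$. For the converse, take a path in $L$,
possibly empty, from $v$ to an exit. If this exit is not in $R$, continue along
a closed segment through it to the end of that segment, which is in $R$. The
two parts share no arc, so they form a trail of $D$. We always form $D^v$ by
reversing a trail of this kind, and open the closed segment that it uses, if
any. This maintains both invariants.

To test whether a vertex outside $R$ is an exit, scan its incident arcs until
one in a closed segment is found or the list ends. Every arc passed over is in
$L$, so testing $s$ and all vertices of $L$ takes $O(c\ell)$ time in total. By
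the claim, $C$ consists of the vertices of $L$ missed by a backward search in
$L$ from the exits, and the same search supplies the path needed for $D^s$ or
$D^v$. No vertex of $C$ is an exit, so scanning $L$ also finds $\partial C$.
The reversed trail has $O(c\ell)$ arcs.

Finally, $D$, $B$, and the search marks are kept in arrays allocated once with
the graph, and the open segments are flagged and kept on a stack. A call
changes only $O(c\ell)$ entries, clears its search marks before recursing, and
restores the other entries afterwards. So each call takes $O(c\ell)$ time.
\end{proof}

\end{document}
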